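# Automorphisms of simply laced Chevalley groups over local rings: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunina's theorem states that every automorphism of a Chevalley group of type $A_l$, $D_l$ or $E_l$, $l\ge3$, over a local ring without $1/2$ is standard. We give a short uniform proof, based on one cocycle computation and Nakayama's lemma. The proof also shows that the published statement is false for certain groups of types $A_3$ and $D_4$ with residue field $\mathbb F_2$, such as $\mathrm{PGL}_4(\mathbb Z/8)$. We determine exactly when it fails and prove it in every other case.

## 1. Introduction

Let $R$ be any commutative local ring, with maximal ideal $\mathfrak m$ and residue field $k$. Let $\Phi$ be a root system of type $A_l$ $(l\ge3)$, $D_l$ $(l\ge4)$, $E_6$, $E_7$ or $E_8$. Let $\Lambda$ be a lattice between the root lattice $Q$ and the weight lattice $P$. Write $G_\Lambda$ for the Chevalley–Demazure group scheme and $E_\Lambda(R)$ for the subgroup of $G_\Lambda(R)$ generated by the root elements $x_\alpha(t)$. Throughout, $H$ is either $G_\Lambda(R)$ or $E_\Lambda(R)$.

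As in [B1], an automorphism of $H$ is *standard* if it is a composition of automorphisms of the following kinds.

- *Ring:* induced by an automorphism of $R$.
- *Inner:* conjugation $i_g$ by an element $g\in G_\Lambda(S)$ normalising $H$, for some ring $S\supseteq R$. It is *strictly inner* if $g\in G_\Lambda(R)$.
- *Graph:* acting by $x_\alpha(t)\mapsto x_{\delta\alpha}(\pm t)$, where $\delta$ is a diagram symmetry. The sign depends only on $\alpha$ and is $+$ for simple roots.
- *Central:* $h\mapsto\zeta(h)h$, where $\zeta$ is a homomorphism to the centre.

### Previous results

The case of fields is due to Steinberg [S1], Humphreys [Hu] and Borel–Tits [BT]. Petechuk treated $\mathrm{SL}_n$ and $\mathrm{GL}_n$ over commutative rings for $n\ge4$ [P1], and found nonstandard automorphisms for $n=3$ [P2].

The main theorem of Bunina [B1] asserts that if $2\notin R^\times$, then every automorphism of $H$ is standard, with a strictly inner factor when $\Lambda=Q$. Its proof adjoins a cube root of unity and normalises Weyl elements block by block. It then solves linearised equations in $15\times15$ and $16\times16$ matrices by direct calculations that are not reproduced. Finally it invokes a separate theorem on normalisers from [B2], the paper that treats $2\in R^\times$.

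The extensions to general rings [B3, B4] build on this local work. The more recent scheme-theoretic treatments of Gvozdevsky [G] and Bunina–Makadiya [BM] assume that $2$ is invertible. I know of no other proof covering all these types in residue characteristic $2$.

### What is new

**Theorem 1.** *Unless $k=\mathbb F_2$ and $\Phi\in\{A_3,D_4\}$, every automorphism of $H$ is standard. If $\Lambda=Q$, the inner factor can be taken strictly inner.*

**Theorem 2.** *Let $k=\mathbb F_2$ and $\Phi\in\{A_3,D_4\}$. The conclusions of Theorem 1 still hold, unless both of the following conditions are satisfied:*

(i) *$G_\Lambda$ is $\mathrm{PGL}_4$, or $\mathrm{SO}_6=\mathrm{SL}_4/\mu_2$, or the adjoint group of type $D_4$;*

(ii) *$\mathfrak m$, regarded as a ring without identity, has an automorphism $\rho$ with $\rho(2)\ne2$.*

*If both are satisfied, then $H$ has a nonstandard automorphism.*

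Condition (ii) holds for $R=\mathbb Z/2^n$, $n\ge3$, with $\rho(t)=(1+2^{n-2})t$. So **the main theorem of [B1] is false as stated**, and the main theorems of [B3, B4] also need correcting in these cases. Theorems 1 and 2 prove the assertion of [B1] in every case in which it is true.

The counterexample over $\mathbb Z/8$ is easy to describe. For the groups in (i), the reduction $G_\Lambda(\mathbb Z/4)\to G_\Lambda(\mathbb F_2)$ has a homomorphic section $\iota$. In a faithful matrix representation, the map
$$g\longmapsto 2\,\iota(g\bmod 2)-g$$
is a nonstandard automorphism of $G_\Lambda(\mathbb Z/8)$. See §5.2.

The proof of Theorem 1 occupies §§3–4. Like [B1], it starts from the theorem for fields. It then conjugates only by elements of the adjoint group, so no normaliser theorem is needed. The explicit matrices and block decompositions are replaced by Lemma 2, one short computation valid in all types and characteristics.

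### Sources of ideas

Reducing modulo $\mathfrak m$ and linearising are already used in [B1]. Deducing rigidity from first cohomology goes back to Weil [W]; related infinitesimal arguments appear in [D, EM, G]. Uniqueness of a conjugating element over all $R$-algebras is exploited in [BM]. Recognising root subgroups through centralisers is a familiar device, used for example in [G]. Step 1 below adapts Tits's simplicity argument [T].

## 2. Notation and quoted facts

Normalise $(\alpha,\alpha)=2$, so that $\alpha+\beta$ is a root exactly when $(\alpha,\beta)=-1$. By irreducibility, any two roots are joined by a chain of roots with consecutive inner products $1$. We also use:

**(R)** *If $(\alpha,\beta)=-1$, there is a root $\gamma$ with $(\gamma,\alpha)=0$ and $(\gamma,\beta)=-1$.*

Indeed, $\alpha$ and $\beta$ lie in an irreducible subsystem of rank $3$. This has type $A_3$, where the claim is clear.

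Put $G=G_Q$, $E=E_Q(R)$ and $x_\alpha=x_\alpha(1)$. Let $\Gamma\le E$ be generated by the $x_\alpha$. It contains representatives of the Weyl group. For an ideal $I$, let $G(R,I)$ be the kernel of $G(R)\to G(R/I)$.

Facts (F1)–(F3) are basic structure theory [C, S2].

**(F1)** Each $t\mapsto x_\alpha(t)$ is an injective homomorphism, and
$$[x_\alpha(s),x_\beta(t)]=\begin{cases}1&\text{if }(\alpha,\beta)\ge0,\\ x_{\alpha+\beta}(N_{\alpha\beta}st)&\text{if }(\alpha,\beta)=-1,\end{cases}\tag{1}$$
where $N_{\alpha\beta}=-N_{\beta\alpha}=\pm1$. In particular $E_\Lambda(R)$ is perfect. The torus $T_\Lambda(R)=\operatorname{Hom}(\Lambda,R^\times)$ acts by $\tau x_\alpha(t)\tau^{-1}=x_\alpha(\tau(\alpha)t)$. The kernel of $G_\Lambda(R)\to G(R)$ is the central subgroup $\operatorname{Hom}(\Lambda/Q,R^\times)$.

**(F2)** For any positive system, the big cell $U^-TU$ is open. So an element of $G_\Lambda(R)$ whose reduction lies in it is uniquely a product
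$$\prod_{\alpha<0}x_\alpha(t_\alpha)\cdot\tau\cdot\prod_{\alpha>0}x_\alpha(t_\alpha),$$
with each product in any prescribed order. Together with the Bruhat decomposition over $k$, this gives $G_\Lambda(R)=E_\Lambda(R)T_\Lambda(R)$. Hence $E_\Lambda(R)$ is normal in $G_\Lambda(R)$ and equals $[H,H]$, and $G(R)\to G(R/I)$ is onto.

**(F3)** $G$ is a closed subgroup scheme of $\mathrm{GL}(\mathfrak g)$, acting by automorphisms of its Lie algebra
$$\mathfrak g=\operatorname{Hom}(Q,\mathbb Z)\oplus\bigoplus_{\alpha\in\Phi}\mathbb Ze_\alpha .$$
We regard its elements as $n\times n$ matrices in this way. For ideals $\mathfrak mI\subseteq J\subseteq I\subseteq\mathfrak m$, there is a $G(R)$-equivariant isomorphism
$$G(R,I)/G(R,J)\cong\mathfrak g\otimes I/J .$$
It sends $u$ to its *class* $v$, determined by $u\equiv1+\operatorname{ad}v\pmod J$. The $e_\alpha$-coefficient of $v$ is the coordinate $t_\alpha$ of $u$, taken modulo $J$.

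**(F4)** (The field case.) The group $E_Q(k)$ is simple. Each of its automorphisms is $i_g\circ\theta\circ\delta$, with $g\in G(k)$, $\theta\in\operatorname{Aut}k$ and $\delta$ a graph automorphism. See [S1, S2], and [BT, §8] for infinite $k$.

For an $R$-module $M$, write $v\in\mathfrak g\otimes M$ as $v^0+\sum v^\gamma e_\gamma$. Here $v^0\in\operatorname{Hom}(Q,M)$, and we write $\alpha(v^0)$ for its value at $\alpha$. Put $h_\alpha=(\alpha,\cdot)$. Since $h_\alpha$ takes the value $1$ on some root, $mh_\alpha=0$ implies $m=0$.

The adjoint action is
$$(x_\alpha(s)-1)v=sv^{-\alpha}h_\alpha-\bigl(s\,\alpha(v^0)+s^2v^{-\alpha}\bigr)e_\alpha+s\!\!\sum_{(\gamma,\alpha)=-1}\!\!N_{\alpha\gamma}v^\gamma e_{\alpha+\gamma}.\tag{2}$$
Put $\partial_\alpha=x_\alpha-1$. In particular,
$$(\partial_\alpha v)^\mu=0\quad\text{for every root }\mu\text{ with }(\mu,\alpha)\le0.\tag{3}$$

## 3. Three lemmas

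In this section $M$ is a $k$-vector space.

**Lemma 1.**

(a) *If $v\in\mathfrak g\otimes M$ is fixed by all $x_\beta$ with $(\beta,\alpha)\ge0$, then $v\in Me_\alpha$.*

(b) *A linear endomorphism of $\mathfrak g\otimes k$ commuting with $\Gamma$ is a scalar.*

*Proof.* (a) By (2), for each such $\beta$ we have $v^{-\beta}=0$, $\beta(v^0)=0$, and $v^\gamma=0$ whenever $(\gamma,\beta)=-1$. Hence $v^0=0$, and $v^\gamma=0$ for $(\gamma,\alpha)\le0$. If $(\gamma,\alpha)=1$, take $\beta=\alpha-\gamma$ to get $v^\gamma=0$.

(b) By (a), the endomorphism preserves each line $ke_\alpha$. Since $\Gamma$ permutes these lines transitively, we may subtract a scalar to obtain an endomorphism $A$ killing all of them. For $h\in\operatorname{Hom}(Q,k)$ and every $\beta$, we then have $\partial_\beta Ah=A\partial_\beta h=0$. So $Ah\in\bigcap_\alpha ke_\alpha=0$. ∎

A *cocycle* is a map $c:\Gamma\to\mathfrak g\otimes M$ with $c(gh)=c(g)+g\,c(h)$. It is determined by the vectors $c_\alpha=c(x_\alpha)$. It is the *coboundary* of $v$ if $c_\alpha=\partial_\alpha v$ for all $\alpha$. We call the coefficients $c_\alpha^\gamma$ with $\gamma\perp\alpha$ the *defects* of $c$. By (3), the defects of a coboundary vanish.

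**Lemma 2.** *Let $c$ be a cocycle.*

(a) *$c_\alpha^\gamma=0$ if $(\gamma,\alpha)<0$, and $c_\alpha^\gamma=\gamma(c_\alpha^0)$ if $(\gamma,\alpha)=0$.*

(b) *If $\Phi\ne A_3,D_4$, all defects of $c$ vanish.*

(c) *If all defects of $c$ vanish, then $c$ is a coboundary.*

*Proof.* (a) If $(\beta,\alpha)\ge0$, then $x_\alpha$ and $x_\beta$ commute, so $\partial_\beta c_\alpha=\partial_\alpha c_\beta$. By (3), $(\partial_\beta c_\alpha)^\mu=0$ whenever $(\mu,\alpha)\le0$.

If $\gamma=-\alpha$, choose $\beta$ with $(\beta,\alpha)=1$. If $(\gamma,\alpha)=-1$, use (R) to choose $\beta\perp\alpha$ with $(\beta,\gamma)=-1$. In both cases $\mu=\beta+\gamma$ is a root with $(\mu,\alpha)=-1$, and (2) gives $c_\alpha^\gamma=0$. If $\gamma\perp\alpha$, take $\beta=\mu=-\gamma$. Then (2) gives $\gamma(c^0_\alpha)-c_\alpha^\gamma=0$.

For (b) and (c) we use the other relation in (1). Let $\sigma=\alpha+\beta$ be a root, with $N_{\alpha\beta}=1$. Applying $c$ to $x_\alpha x_\beta=x_\sigma x_\beta x_\alpha$ gives
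$$c_\sigma=\partial_\alpha c_\beta-\partial_\beta c_\alpha-\partial_\sigma(c_\alpha+c_\beta+\partial_\beta c_\alpha).\tag{4}$$
By (a) and (3), the vector in parentheses has no $e_{-\sigma}$-term. Put $\kappa_{\alpha\beta}=c_\alpha^{-\beta}+c_\beta^{-\alpha}$. The component of (4) in $\operatorname{Hom}(Q,M)$ is then
$$N_{\alpha\beta}\,c_\sigma^0=c_\beta^{-\alpha}h_\alpha-c_\alpha^{-\beta}h_\beta=\kappa_{\alpha\beta}h_\alpha-c_\alpha^{-\beta}h_\sigma.\tag{5}$$
By antisymmetry, (5) also holds when $N_{\alpha\beta}=-1$. Evaluating it at $\gamma$ and using (a), we get
$$c_\sigma^\gamma=N_{\alpha\beta}\,(\gamma,\alpha)\,\kappa_{\alpha\beta}\qquad\text{for all roots }\gamma\perp\sigma.\tag{6}$$

(b) Here $\Phi$ contains $A_4$, and all roots are conjugate. So any root $\sigma$ can be written as $\varepsilon_1-\varepsilon_2$ in a subsystem $\{\varepsilon_i-\varepsilon_j:1\le i\ne j\le5\}$. Take $\gamma=\varepsilon_3-\varepsilon_4$. With $\alpha=\varepsilon_1-\varepsilon_5$, equation (6) gives $c_\sigma^\gamma=0$. With $\alpha=\varepsilon_1-\varepsilon_3$, it then gives $\kappa_{\alpha\beta}=0$. By (6) for this last $\alpha$, all defects of $c_\sigma$ vanish.

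(c) By (R), applied to $-\sigma$ and $\alpha$, we can choose $\gamma$ in (6) with $(\gamma,\alpha)=-1$. So all $\kappa_{\alpha\beta}$ vanish, and (5) becomes
$$c_\sigma^0=\pm c_\alpha^{-\beta}h_\sigma.\tag{7}$$
Write $c_\sigma^0=v^{-\sigma}h_\sigma$ for each $\sigma$, and subtract from $c$ the coboundary of $\sum v^\gamma e_\gamma$. The defects remain zero, so (7) still holds, and now every $c_\sigma^0$ is zero. Hence $c_\alpha^\gamma=0$ whenever $(\gamma,\alpha)=1$.

We are left with $c_\alpha=m_\alpha e_\alpha$ for some $m_\alpha\in M$, and (4) reads $m_{\alpha+\beta}=m_\alpha+m_\beta$. This also gives $m_{-\alpha}=m_\beta-m_{\alpha+\beta}=-m_\alpha$. Choose $h\in\operatorname{Hom}(Q,M)$ with $\alpha(h)=-m_\alpha$ for the simple roots. By induction on height, this equality holds for all roots. So $c$ is the coboundary of $h$. ∎

The next lemma lets us use Lemma 2 without any completeness or Noetherian hypothesis.

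**Lemma 3.** *Let $y_\alpha\in G(R)$ satisfy $y_\alpha\equiv x_\alpha\pmod{\mathfrak m}$ for all $\alpha\in\Phi$.*

(a) *There is a matrix $X\equiv1\pmod{\mathfrak m}$ over $R$ with the following property. For every commutative $R$-algebra $S$, any automorphism $A$ of the Lie $S$-algebra $\mathfrak g\otimes S$ with $Ax_\alpha A^{-1}=y_\alpha$ for all $\alpha$ equals the image of $X$.*

(b) *There is a smallest ideal $\mathfrak a\subseteq\mathfrak m$ such that, for some $g\in G(R,\mathfrak m)$, we have $gx_\alpha g^{-1}\equiv y_\alpha\pmod{\mathfrak a}$ for all $\alpha$.*

*Proof.* (a) By Lemma 1(b), the linear system $Xx_\alpha=y_\alpha X$ in $n^2$ unknowns has rank $n^2-1$ modulo $\mathfrak m$. Choose $n^2-1$ of its scalar equations that are independent modulo $\mathfrak m$. By Cramer's rule, the solutions of these equations over any $R$-algebra are the multiples of a single matrix $X\equiv1\pmod{\mathfrak m}$ defined over $R$.

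Fix roots $\alpha,\beta$ whose sum is a root. The $e_{\alpha+\beta}$-coefficients of $[Xe_\alpha,Xe_\beta]$ and $X[e_\alpha,e_\beta]$ are units, congruent modulo $\mathfrak m$. Rescale $X$ by an element of $1+\mathfrak m$ to make them equal. If now $A=\lambda X$ is a Lie algebra automorphism, then $\lambda$ is a unit and $\lambda^2=\lambda$. So $\lambda=1$.

(b) Let $\mathfrak a$ be generated by the entries of all $Xx_\alpha-y_\alpha X$, together with the values at $X$ of the equations defining $G$ in $\mathrm{GL}_n$. Then $\mathfrak a\subseteq\mathfrak m$. The matrix $X\bmod\mathfrak a$ lies in $G(R/\mathfrak a)$, and any lift $g\in G(R)$ has the required property. Conversely, if some $g$ works modulo an ideal $I$, then $g\equiv X\pmod I$ by (a). Hence $\mathfrak a\subseteq I$. ∎

Taking $y_\alpha=x_\alpha$ in (a), we obtain:

**(Z)** *Over any commutative $R$-algebra, the only Lie algebra automorphism of $\mathfrak g$ commuting with all $x_\alpha$ is the identity.*

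## 4. Proof of Theorem 1

Let $\varphi\in\operatorname{Aut}E$. Steps 1–3 make no assumption on $(\Phi,k)$.

### Step 1. Reduction modulo $\mathfrak m$

We claim that $K=E\cap G(R,\mathfrak m)$ contains every proper normal subgroup of $E$. Let $N\trianglelefteq E$ with $N\not\subseteq K$. Since $E/K$ is simple, $N$ contains an element $g$ congruent modulo $\mathfrak m$ to a representative $n_0\in\Gamma$ of the longest Weyl element.

By (F2), $g\in n_0U^-TU=Un_0TU$, where all groups are taken over $R$. So $gUg^{-1}=uU^-u^{-1}$ for some $u\in U$. Thus $U$ and $U^-$ have the same image in $E/N$. This quotient is therefore nilpotent as well as perfect, hence trivial. The claim follows.

So $\varphi$ induces an automorphism $i_{\bar g}\theta\delta$ of $E/K$, as in (F4). Lift $\bar g$ to $g\in G(R)$ and replace $\varphi$ by $i_g^{-1}\varphi\delta^{-1}$. Then
$$\varphi(x_\alpha(t))\bmod\mathfrak m=x_\alpha(\theta(\bar t))\qquad(\alpha\in\Phi,\ t\in R).\tag{8}$$

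### Step 2. The cocycle

Apply Lemma 3(b) to $y_\alpha=\varphi(x_\alpha)$. After composing $\varphi$ with conjugation by an element of $G(R,\mathfrak m)$, we may assume $y_\alpha\equiv x_\alpha\pmod{\mathfrak a}$. By minimality, $\mathfrak a$ is generated by the entries of the matrices $y_\alpha-x_\alpha$. In particular it is finitely generated.

By (F3), the classes of $\varphi(g)g^{-1}$ for $g\in\Gamma$ define a cocycle
$$c:\Gamma\to\mathfrak g\otimes\mathfrak a/\mathfrak{ma}.$$

*The defects of $c$ span $\mathfrak a/\mathfrak{ma}$.* To see this, let $\mathfrak b/\mathfrak{ma}$ be their span. By Lemma 2(c), $c$ modulo $\mathfrak b$ is the coboundary of the class of some $u\in G(R,\mathfrak a)$. This says that $y_\alpha\equiv u^{-1}x_\alpha u\pmod{\mathfrak b}$ for all $\alpha$. So $\mathfrak b=\mathfrak a$ by minimality.

### Step 3. Root elements

*Let $\gamma\in\Phi$ and $t\in R$. There is $s\in R$ with $\bar s=\theta(\bar t)$ such that*
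$$\varphi(x_\gamma(t))=w\,x_\gamma(s),\qquad w\in G(R,s\mathfrak a),\tag{9}$$
$$(s-1)s\,c_\beta^\gamma=0\ \text{ in }s\mathfrak a/s\mathfrak{ma},\qquad\text{for all roots }\beta\perp\gamma.\tag{10}$$

Use (8) and (F2), with $\gamma$ positive and last in the order. This gives $\varphi(x_\gamma(t))=wx$, where $x=x_\gamma(s)$ and $w\in G(R,\mathfrak m)$ has coordinate $t_\gamma=0$.

Let $(\beta,\gamma)\ge0$. Then $y_\beta$ commutes with $wx$. It also commutes with $x$ modulo $s\mathfrak a$, because $x_\beta$ commutes with $x$, while $x\equiv1\pmod s$ and $y_\beta\equiv x_\beta\pmod{\mathfrak a}$. So $y_\beta$ commutes with $w$ modulo $s\mathfrak a$.

Let $I$ be generated by $s\mathfrak a$ and the entries of $w-1$, and let $J=\mathfrak mI+s\mathfrak a$. The class of $w$ in $\mathfrak g\otimes I/J$ is fixed by all these $x_\beta$ and has no $e_\gamma$-term. It is zero by Lemma 1(a). Hence $I=J$, and Nakayama's lemma gives $I=s\mathfrak a$. This proves (9).

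Now let $\beta\perp\gamma$ and put $u=y_\beta x_\beta^{-1}$. That $y_\beta$ commutes with $wx$ can be written as
$$w^{-1}y_\beta wy_\beta^{-1}=xux^{-1}u^{-1}.$$
Take classes in $\mathfrak g\otimes s\mathfrak a/s\mathfrak{ma}$. The left side gives $\partial_\beta$ applied to the class of $w$, which has no $e_\gamma$-term by (3).

For the right side, choose $v$ with coefficients in $\mathfrak a$ representing $c_\beta$, so that $u\equiv1+\operatorname{ad}v\pmod{\mathfrak{ma}}$. Since $x\equiv1\pmod s$, we get
$$xux^{-1}-u\equiv\operatorname{ad}(xv-v)\pmod{s\mathfrak{ma}}.$$
So the right side has class $(x-1)v$. By (2) and Lemma 2(a), its $e_\gamma$-coefficient is
$$-s\,\gamma(c_\beta^0)-s^2c_\beta^{-\gamma}=(s^2-s)c_\beta^\gamma.$$
This proves (10).

### Step 4. The adjoint elementary group

If $\Phi\ne A_3,D_4$, all defects vanish by Lemma 2(b). If $k\ne\mathbb F_2$, they vanish by (10), applied with $\bar t\ne0,1$. In either case Step 2 and Nakayama's lemma give
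$$\mathfrak a=0.$$
The rest of this section uses only this equality.

By (9), $\varphi(x_\gamma(t))=x_\gamma(\rho_\gamma(t))$ for injective additive maps $\rho_\gamma:R\to R$. We have $\rho_\gamma(1)=1$, since $y_\gamma=x_\gamma$. By (1), $\rho_{\alpha+\beta}(st)=\rho_\alpha(s)\rho_\beta(t)$ whenever $\alpha+\beta$ is a root. Setting $s=1$ or $t=1$ shows that all $\rho_\gamma$ equal one map $\rho$, which is then a ring endomorphism.

All matrices in $E=\varphi(E)$ have entries in $\rho(R)$, and $x_\alpha(t)$ has an entry $\pm t$. So $\rho$ is onto. Undoing the normalisations, the original automorphism is $i_g\circ\rho\circ\delta$ with $g\in G(R)$.

### Step 5. The other groups

Let $\psi\in\operatorname{Aut}H$. It preserves $E_\Lambda(R)=[H,H]$. By (F1) and (Z), the quotient of $E_\Lambda(R)$ by its centre is $E$. So $\psi$ induces an automorphism of $E$, which is $i_g\rho\delta$ by Step 4.

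Write $g=g_1\tau$ with $g_1\in E$ and $\tau\in\operatorname{Hom}(Q,R^\times)$, and lift $g_1$ to $E_\Lambda(R)$. Choose a basis $(\lambda_i)$ of $\Lambda$ and positive integers $d_i$ such that $(d_i\lambda_i)$ is a basis of $Q$. Then $\tau$ extends to an element of $T_\Lambda(S)$, where
$$S=R[z_1,\dots,z_l]/(z_i^{d_i}-\tau(d_i\lambda_i))\supseteq R.$$
This element normalises $E_\Lambda(R)$ and centralises $T_\Lambda(R)$. Thus $i_g$ lifts to an inner automorphism of $H$, strictly inner if $\Lambda=Q$.

The automorphism $\psi'=\rho^{-1}i_g^{-1}\psi$ sends $x_\alpha(t)$ to $x_{\delta\alpha}(\pm t)$ times a central element. Every root element is a commutator of two others, so by (1) this central element is $1$. Hence $\psi'$ is a graph automorphism, and $\psi$ is standard. ∎

*Remark.* The factor $\psi'$ can be identified further.

Suppose $\delta\Lambda=\Lambda$, so that $\delta$ acts on the scheme $G_\Lambda$. Then $\eta=\delta^{-1}\psi'$ fixes $E_\Lambda(R)$ pointwise. So $h^{-1}\eta(h)$ centralises $E_\Lambda(R)$ for every $h\in H$, and $\eta$ is central by (Z).

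Suppose $\delta\Lambda\ne\Lambda$. Then $P/Q\cong(\mathbb Z/2)^2$ and $\Lambda+\delta\Lambda=P$. The kernel $\operatorname{Hom}(P/\Lambda,R^\times)$ of $E_P(R)\to E_\Lambda(R)$ must be $\delta$-stable, hence trivial. So $R^\times$ has no element of order $2$, and $H$ embeds in $G(R)$. By (Z), $\psi'$ is then the restriction of the graph automorphism of $G(R)$.

## 5. Proof of Theorem 2

From now on $k=\mathbb F_2$ and $\Phi\in\{A_3,D_4\}$. Since $T_\Lambda(\mathbb F_2)=1$, all the groups $G_\Lambda(\mathbb F_2)$ and $E_\Lambda(\mathbb F_2)$ are identified with $G(\mathbb F_2)$.

We use two more classical results.

- $G(\mathbb F_2)$ is presented by the generators $x_\alpha$, the relations $x_\alpha^2=1$, and the relations (1) over $\mathbb F_2$ [S2, Theorem 9].
- The natural reductions modulo $2$ give isomorphisms $W(E_8)/\{\pm1\}\cong\mathrm O_8^+(2)$ and $S_8\cong\mathrm O_6^+(2)$ onto the full split orthogonal groups [A]. Here $S_8$ acts on the even-weight vectors of $\mathbb F_2^8$ modulo the all-ones vector, and the quadratic form is half the weight.

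### 5.1. Failure of the conclusion forces (i) and (ii)

Let $\psi\in\operatorname{Aut}H$. Let $\varphi$ be the induced automorphism of $E$, normalised as in Steps 1–2. If $\mathfrak a=0$, Steps 4–5 apply and give the conclusions of Theorem 1. So assume $\mathfrak a\ne0$. We prove (i) and (ii).

**All defects are equal.** In $A_3$ and $D_4$, no root is orthogonal to a subsystem of type $A_2$. So $(\gamma,\alpha)=\pm1$ in (6). Since $k$ has characteristic $2$, equations (5) and (6) give
$$c_\sigma^\gamma=\sigma(c_\sigma^0)=:\kappa_\sigma\qquad\text{for all roots }\gamma\perp\sigma.$$
Choose $\gamma\perp\sigma$ with $(\gamma,\alpha)=1$. The $e_\gamma$-coefficient of (4) gives $c_\sigma^\gamma=c_\beta^{\gamma-\alpha}$, that is, $\kappa_\sigma=\kappa_\beta$. The $e_{-\gamma}$-coefficient likewise gives $\kappa_\sigma=\kappa_\alpha$. So all $\kappa_\sigma$ equal one element $\kappa$. By Step 2 and Nakayama's lemma, $\mathfrak a/\mathfrak{ma}=\{0,\kappa\}$ with $\kappa\ne0$.

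**Condition (ii).** Take $t\in\mathfrak m$ in Step 3. Then $s\in\mathfrak m$, so (10) gives $s\mathfrak a=s\mathfrak{ma}$, and hence $s\mathfrak a=0$. By (9),
$$\varphi(x_\gamma(t))=x_\gamma(\rho_\gamma(t)),\qquad\rho_\gamma(t)\,\mathfrak a=0,$$
for injective additive maps $\rho_\gamma:\mathfrak m\to\mathfrak m$. Since $\varphi(g)\equiv g\pmod{\mathfrak a}$ for $g\in\Gamma$, it follows that
$$\varphi\bigl(gx_\gamma(t)g^{-1}\bigr)=g\,x_\gamma(\rho_\gamma(t))\,g^{-1}\qquad(g\in\Gamma,\ t\in\mathfrak m).\tag{11}$$
Taking Weyl representatives for $g$ shows that all $\rho_\gamma$ equal one map $\rho$. It is multiplicative by (1).

The elements $gx_\gamma(t)g^{-1}$ in (11) generate a subgroup of $K$, which is normal in $E$ because $R=\mathbb Z+\mathfrak m$. By the presentation of $G(\mathbb F_2)$, this subgroup is $K$. So (11) shows that all matrices in $K=\varphi(K)$ have the form $1+Y$, with the entries of $Y$ in the subring $\rho(\mathfrak m)$. Therefore $\rho(\mathfrak m)=\mathfrak m$.

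It follows that $\mathfrak{ma}=0$ and $\mathfrak a=\{0,\kappa\}$. By (2) and Lemma 2(a),
$$c(x_\alpha^2)=c_\alpha+x_\alpha c_\alpha=\partial_\alpha c_\alpha=\kappa e_\alpha .$$
Thus $\varphi(x_\alpha(2))=x_\alpha(2+\kappa)$, and $\rho(2)\ne2$.

**Condition (i).** Let $\alpha\perp\beta$. Since $\varphi$ comes from $\psi$, the elements $y_\alpha$ and $y_\beta$ have commuting preimages in $G_\Lambda(R)$. The normalisations preserve this property, because $i_g$ lifts to $G_\Lambda(R)$ and $\delta$ preserves orthogonality. As the kernel is central, any preimages of $y_\alpha$ and $y_\beta$ commute.

We have $G_\Lambda(R,\mathfrak a)\cong\operatorname{Lie}(G_\Lambda)\otimes\mathfrak a$. Formula (2) holds there too, with $\operatorname{Hom}(\Lambda,\mathfrak a)$ in place of $\operatorname{Hom}(Q,\mathfrak a)$. By (5), each $c_\alpha^0$ is a combination of coroots $h_\gamma$. So $c_\alpha$ lifts to an element $\tilde c_\alpha$ of this group, and $\tilde c_\alpha x_\alpha$ is a preimage of $y_\alpha$.

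That these preimages commute means $\partial_\alpha\tilde c_\beta=\partial_\beta\tilde c_\alpha$. The components in $\operatorname{Hom}(\Lambda,\mathfrak a)$ give $\kappa h_\alpha=\kappa h_\beta$. Hence
$$(\lambda,\alpha)\equiv(\lambda,\beta)\pmod2\qquad\text{for all }\lambda\in\Lambda.$$
Taking for $\alpha,\beta$ two end nodes of the diagram, we see that $\Lambda$ contains no fundamental weight of an end node. This leaves exactly the groups in (i).

### 5.2. Construction of nonstandard automorphisms

The next lemma follows directly from the classical isomorphisms quoted above, and I claim no novelty for it.

**Lemma 4.** *For the groups in (i), the reduction $G_\Lambda(\mathbb Z/4)\to G_\Lambda(\mathbb F_2)$ has a homomorphic section $\iota$.*

*Proof.* A quadratic form on a free $\mathbb Z/4$-module is hyperbolic if its reduction is: lift hyperbolic pairs one at a time. The group $\mathrm{SO}$ is the kernel of the Dickson invariant, and an isometry lies in it exactly when its reduction does.

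For $D_4$, reduce the $E_8$ lattice, with the form $q(v)=(v,v)/2$, modulo $4$. The preimage $W^+\le W(E_8)$ of $\mathrm{SO}_8(\mathbb F_2)$ maps to $\mathrm{SO}_8(\mathbb Z/4)$, and so to $G(\mathbb Z/4)$. The composite kills $-1$. It therefore gives a section on $W^+/\{\pm1\}\cong G(\mathbb F_2)$.

For $A_3$, let $L=\{v\in\mathbb Z^8:\sum v_i=0\}$, again with $q(v)=(v,v)/2$. The primitive vector $z=(1,\dots,1,-7)$ satisfies $q(z)=28$ and $(z,L)\subseteq8\mathbb Z$. It is fixed by $S_8$ modulo $8L$. So $q$ and the action of $S_8$ descend to $L/(4L+\mathbb Zz)\cong(\mathbb Z/4)^6$. Modulo $2$, this action is the isomorphism $S_8\cong\mathrm O_6^+(2)$. Restricting to the alternating group gives a section for $\mathrm{SO}_6$. Composing with $\mathrm{SO}_6\to\mathrm{PGL}_4$ gives one for $\mathrm{PGL}_4$. ∎

Assume (i) and (ii), and put $a=\rho(2)-2\ne0$. For $t\in\mathfrak m$ we have $\rho(2)\rho(t)=\rho(2t)=2\rho(t)$. So $a\mathfrak m=0$. In particular $2a=0$ and $\rho(4)=4$.

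Consider the fibre product $\tilde R=R\times_{\mathbb F_2}\mathbb Z/4$. Its elements are the pairs $(j+t,j)$ with $j\in\mathbb Z$ and $t\in\mathfrak m$. Because $\rho(4)=4$, the formula
$$f(j+t,j)=j+\rho(t)$$
is well defined and gives a ring homomorphism $f:\tilde R\to R$.

Since $G_\Lambda$ is affine, $G_\Lambda(\tilde R)=G_\Lambda(R)\times_{G_\Lambda(\mathbb F_2)}G_\Lambda(\mathbb Z/4)$. Hence
$$\psi(g)=f\bigl(g,\iota(\bar g)\bigr)$$
defines an endomorphism of $G_\Lambda(R)$. In a faithful matrix representation over $\mathbb Z$, it is
$$\psi(g)=B+\rho(g-B),\tag{12}$$
where $B$ is any integer matrix lifting $\iota(\bar g)$ and $\rho$ acts entrywise. For $R=\mathbb Z/8$ and $\rho=-1$, this is the formula in the introduction.

The map $\psi$ induces the identity on $G_\Lambda(\mathbb F_2)$. On $G_\Lambda(R,\mathfrak m)$ it is $1+Y\mapsto1+\rho(Y)$, which is inverted by the same construction for $\rho^{-1}$. So $\psi$ is an automorphism of $G_\Lambda(R)$, and also of its commutator subgroup $E_\Lambda(R)$.

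Since $x_\alpha-B$ is twice an integer matrix when $g=x_\alpha$, formula (12) gives
$$\psi(x_\alpha)\equiv x_\alpha\pmod a,\qquad\psi(x_\alpha(2))=x_\alpha(2+a).\tag{13}$$

It remains to show that $\psi$ is not standard. We claim that every standard automorphism of $H$ induces on $E$ a ring automorphism followed by conjugation by a Lie algebra automorphism $A$ of $\mathfrak g\otimes R$.

Such maps are closed under composition, and the claim is clear for ring, graph and central automorphisms. For an inner automorphism given by $g\in G_\Lambda(S)$, apply the normalisation of Step 1. This multiplies the adjoint matrix of $g$ on both sides by Lie algebra automorphisms defined over $R$. By Lemma 3(a), the result is an invertible matrix over $R$. This proves the claim.

Suppose that $\psi$ is standard. Ring automorphisms fix $x_\alpha$, so the induced automorphism of $E$ sends $x_\alpha$ to $Ax_\alpha A^{-1}$. By (13) and (Z) over $R/aR$, we have $A\equiv1\pmod a$. Since $x_\alpha^2\equiv1\pmod 2$ and $2a=0$, the matrix $A$ commutes with $x_\alpha^2=x_\alpha(2)$. This contradicts (13), and Theorem 2 is proved. ∎
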